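# The Haldane gap of the one-dimensional $S=1$ $t$-$J$ model survives hole doping at every filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $S=1$ Heisenberg chain with mobile holes in the thermodynamic limit. For every filling $0<n\le1$ and sufficiently small $J/t$, we prove that the spin gap stays open uniformly in the length, although the charge sector is gapless for $n<1$. The gap equals $[\,n-\sin^2(\pi n)/(\pi^2n)\,]\Delta_{\rm H}J+o(J)$, where $\Delta_{\rm H}$ is the Haldane gap of the undoped chain. We also prove that the hidden order survives, and that the squared string order parameter tends to $n^2$ times its undoped value.

## 1. Introduction

A basic question about a spin-gap state is whether the gap outlives the introduction of mobile carriers. For the Haldane state [1], Zhang and Arovas [2] addressed it by constructing eigenstates of a doped valence-bond-solid chain. Nishiyama and Suzuki [3] diagonalized the doped Heisenberg chain on rings of up to 14 sites. They found a liquid for $J/t\lesssim1.6$ and inferred a spin gap from the string correlation. Wang and Ye [4] proved Marshall and Lieb–Mattis theorems for this type of chain, and argued that its spin sector is gapped at small $J/t$. There is numerical evidence for a gap in a related chain with Hund coupling [5]. To our knowledge, no proof of a spin gap at finite doping has been published for these Heisenberg models.

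We consider the model of [3], with $N$ hard-core spin-1 bosons on a ring of $L$ sites:

$$
H=-t\sum_{y=1}^{L}\sum_{\sigma=-1,0,1}(b^\dagger_{y\sigma}b_{y+1,\sigma}+{\rm h.c.})+J\sum_{y=1}^{L}\mathbf S_y\cdot\mathbf S_{y+1},\qquad t,J>0. \tag{1}
$$

The filling is $n=N/L$. The spin gap $\Delta_{\rm s}$ is the lowest energy with $S^z_{\rm tot}=1$ minus the ground-state energy.

Two limiting cases are understood. At $n=1$, the Haldane gap was recently proved by OpenAI [6]. Building on that proof, Tasaki [7] showed that $H_\infty=\sum_{j\in\mathbb Z}h_j$, with $h_j=\mathbf S_j\cdot\mathbf S_{j+1}$, has exactly one translation-invariant ground state $\omega$. This state is pure and is invariant under spin rotations and reflections. There is $\gamma_0>0$ such that every local $A$ satisfies

$$
\omega(A^\dagger[H_\infty,A])\ge\gamma_0\{\omega(A^\dagger A)-|\omega(A)|^2\}. \tag{2}
$$

Its twist index is $-1$ [6–8], which means

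$$
\lim_{R\to\infty}\omega\Big(\exp\Big(2\pi i\sum_{j=0}^{R}\tfrac jR S^z_j\Big)\Big)=-1. \tag{3}
$$

We define $\Delta_{\rm H}$ as the infimum of $\omega(A^\dagger[H_\infty,A])/\omega(A^\dagger A)$ over local $A$ with $[S^z_{\rm tot},A]=A$. Then $\Delta_{\rm H}\ge\gamma_0$, and numerically $\Delta_{\rm H}\approx0.4105$ [9].

The second case is $J\to0$ at fixed $L$. First-order perturbation theory then gives free spinless fermions and a Heisenberg ring with reduced exchange [10,11]. For large rings the reduction factor is

$$
\bar\chi(n)=n-\frac{\sin^2\pi n}{\pi^2n}>0 .
$$

This expansion needs $J$ to be small compared with the level spacing $t/L$, so it does not control the thermodynamic limit. We treat the opposite order of limits.

**Theorem 1.** *For all $n_0,\varepsilon>0$ there is $\delta>0$ such that, whenever*

$$
n\ge n_0,\qquad J\le\delta t,\qquad L\ge t/(\delta J), \tag{4}
$$

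*one has $|\Delta_{\rm s}-\bar\chi(n)\Delta_{\rm H}J|\le\varepsilon J$.*

In particular, at any filling and any sufficiently small fixed $J/t$, all long rings have $\Delta_{\rm s}\ge\frac12\bar\chi(n)\Delta_{\rm H}J$.

To describe the hidden order [12], number the particles along the ring and let $\mathbf S_j$ be the spin of the $j$th one. Put

$$
\Sigma_r=e^{i\pi\sum_{0\le j<r}S^z_j},\qquad 
X^-=\pi\sum_{j=1}^R\Big(1-\frac jR\Big)S^z_{-j},\qquad 
X^+=\pi\sum_{j=1}^R\Big(1-\frac jR\Big)S^z_{r-1+j}.
$$

The order parameter used in [3] is the sum over sites $O=L^{-1}\sum_yS^z_ye^{i\pi\sum_{y'<y}S^z_{y'}}$.

**Theorem 2.** *The limit $O_{\rm H}=\lim_{r\to\infty}\omega(S^z_0\Sigma_rS^z_r)$ exists. For all $n_0,\varepsilon>0$ there are $R$ and $\delta$ such that, under (4), every ground state of definite momentum satisfies the following for $1/\delta\le r\le N/2$:*

*(a) $|\langle S^z_0\Sigma_rS^z_r\rangle-O_{\rm H}|\le\varepsilon$ and $|\langle O^2\rangle-n^2O_{\rm H}|\le\varepsilon$;*

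*(b) $-\langle\sin X^-\,\Sigma_r\,\sin X^+\rangle\ge1-\varepsilon$.*

The end operators in (b) are local and, like $S^z$, odd under spin reversal. Thus (b) is long-range string order of the Haldane type. Part (a) identifies the usual order parameter. We do not prove that $O_{\rm H}\ne0$; its numerical value is $0.374$ [9]. The factor $n^2$ was found in [4] for the doped valence-bond-solid state.

Section 2 sets up the squeezed-space representation. Section 3 treats in turn the spin excitations, the charge sector and the spin sector, and proves both theorems. Section 4 is a summary.

## 2. Squeezed-space picture for the present model

Particles cannot pass each other, so they can be labelled in order. Let $\mathcal X_N$ be the set of strictly increasing integer sequences $x=(x_j)_{j\in\mathbb Z}$ with $x_{j+N}=x_j+L$. A wave function assigns to each $x$ a vector $\psi(x)\in(\mathbb C^3)^{\otimes N}$, whose $j$th factor ($j$ mod $N$) is the spin of particle $j$. Then

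$$
H=T+J\sum_{j=1}^N\chi_jh_j,\qquad \chi_j=1[x_{j+1}=x_j+1].
$$

Here $T$ is $-t$ times the sum of the allowed moves $x_j\to x_j\pm1$. It commutes with every spin operator. The states of (1) are the functions invariant under the relabelling $\tau:j\to j+1$ of positions and spins.

It is convenient to drop this invariance. A *Bloch function* is a bounded eigenfunction of the translation $x\to x+1$. We normalize it by $\sum_{x:x_0=0}\|\psi(x)\|^2=1$ and write $\langle\cdot\rangle$ for the corresponding expectation. The sum over $\{x:x_j=y\}$ is then also $1$, for all $j$ and $y$.

Let $E_M$ be the lowest energy of a Bloch function with $S^z_{\rm tot}=M$. It is also the bottom of the spectrum in that sector on $\ell^2(\mathcal X_N)$. By rotation invariance, $E_0$ is the overall minimum and $E_1$ is the minimum over nonzero total spin.

The corresponding energies of (1) satisfy

$$
E_M\le E_M^{\rm phys}\le E_M+4\pi^2t/L. \tag{5}
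$$

To see this, take a minimizer with $\tau\psi=e^{i\vartheta}\psi$, $0\le\vartheta<2\pi$. Multiplication by $\exp(i\kappa\sum_{j=1}^Nx_j/L)$, with $\kappa=-\vartheta$ or $\kappa=2\pi-\vartheta$, makes it $\tau$-invariant. The energy changes by $(\cos(\kappa/L)-1)\langle T\rangle+I\sin(\kappa/L)$, where $I$ does not depend on $\kappa$. The second term is nonpositive for one of the two choices, and $|\langle T\rangle|\le2tN$. This proves (5).

The same multiplication with $\kappa=\pm2\pi$ shifts the momentum of a ground state of (1) by $\pm2\pi n$ and preserves its spin. For $n<1$ it gives an orthogonal state within $4\pi^2t/L$ of the ground-state energy. This is the Lieb–Schultz–Mattis argument [13] for a gapless charge sector.

We will also use the standard localization formula. In the basis of configurations $\sigma$ of the $S^z_j$, the operator $h_j$ connects $\sigma$ to at most two other configurations $\sigma^{j,\pm}$, with matrix element $1$. Hence, if $H\psi=E\psi$ and $K$ is a real function of $\sigma$,

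$$
\langle K(H-E)K\rangle=\tfrac12\langle[K,[H,K]]\rangle\le\frac J2\Big\langle\sum_{j,\pm}\big(K(\sigma^{j,\pm})-K(\sigma)\big)^2\Big\rangle. \tag{6}
$$

The hopping $t$ does not appear on the right.

## 3. Results and discussions

### 3.1 Elementary spin excitations

A single magnon spread over the ring changes local expectations only by $O(1/N)$. We first show that it can be confined to $R$ particles at a cost $O(J/R)$, with no assumption on the phase or on $J/t$.

For real $s$, consider the angle of the local twist operator of Affleck and Lieb [14], and a projection defined by it:

$$
\theta_s=\frac{2\pi}R\sum_{0<j+s<R}(j+s)S^z_j,\qquad Q_s=1\big[\,|\sin\theta_s|\ge\tfrac12\,\big].
$$

Let $\Lambda_s$ be the lowest energy of a Bloch function in the range of $Q_s$. Let $\Omega$ and $H_\omega\ge0$ be the vector and the Hamiltonian of the GNS representation of $\omega$.

**Lemma 1.** *Let $R\ge80$ and $N\ge2R$.*

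*(a) $\Lambda_s\ge E_1$ for every $s$, and $\Lambda_s\le E_1+512\pi^2J/R$ for some $s$.*

*(b) In the infinite undoped chain, if $A$ is local and $\xi=A\Omega$ satisfies $Q_s\xi=\xi$, then $\langle\xi,H_\omega\xi\rangle\ge\Delta_{\rm H}\|\xi\|^2$.*

*Proof.* We begin with the lower bounds. Write $\xi=Q_s\xi=\xi_++\xi_-$ according to the sign of $\sin\theta_s$. One exchange changes $\theta_s$ by at most $2\pi/R<\pi/3$ modulo $2\pi$. So the Hamiltonian has no matrix elements between the two signs.

The $\pi$ rotation $\mathcal R$ about the $x$ axis reverses $\theta_s$. Therefore $\xi_\pm-\mathcal R\xi_\pm$ has the same mean energy as $\xi_\pm$. It is odd under $\mathcal R$, so it has no singlet component. Every other multiplet has a member with $S^z_{\rm tot}=1$. This proves (b) and the first half of (a).

For the upper bound, define $\alpha(s)=2\pi s/R$ on $[0,R]$ and $\alpha(s)=2\pi$ on $[R,N]$, and extend by $\alpha(s+N)=\alpha(s)+2\pi$. The function $p(s)=\alpha(s)-2\pi s/N$ is periodic. Let $\beta$ be its conjugate function, that is, a real periodic function such that $\beta+ip$ has only nonnegative Fourier modes. Parseval's identity gives

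$$
\int_0^N\beta'^2=\int_0^Np'^2\le\int_0^N\alpha'^2=4\pi^2/R .
$$

Put $z=\beta+i\alpha$ and $\zeta_j=z(j+1+s)-z(j+s)$. By the Schwarz inequality,

$$
\sum_{j=1}^N|\zeta_j|^2\le8\pi^2/R\le1 .
$$

Now define

$$
Y_s(\sigma)=\exp\sum_{j=1}^Nz(j+s)\sigma_j=|Y_s|e^{i\theta_s}.
$$

Fix $\sigma$ with $\sum_j\sigma_j=1$. As a function of $s$, $Y_s$ is $e^{2\pi is/N}$ times the exponential of a continuous function with only nonnegative modes. Hence $\int_0^NY_s^2\,ds=0$. Taking the real part shows that $\sin^2\theta_s$ has mean $1/2$ for the weight $|Y_s|^2ds$.

Let $G(\theta)=\max(\sin^2\theta-\frac14,0)$ and $K_s=|Y_s|G(\theta_s)$. The mean of $G$ is at least $1/4$, so

$$
\int_0^NK_s^2\,ds\ge\frac1{16}\int_0^N|Y_s|^2\,ds. \tag{7}
$$

An exchange on bond $j$ multiplies $Y_s$ by $e^{\pm\zeta_j}$. Since $G\le3/4$ and $|G'|\le1$, it changes $K_s$ by at most $2|\zeta_j||Y_s|$. For an eigenfunction $\psi$ with $S^z_{\rm tot}=1$ and energy $E_1$, (6) therefore gives

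$$
\langle K_s(H-E_1)K_s\rangle\le\frac{32\pi^2J}R\langle|Y_s|^2\rangle .
$$

Integrate over $s$ and use (7). For some $s$, the function $K_s\psi$ is nonzero and has energy at most $E_1+512\pi^2J/R$. It lies in the range of $Q_s$. ∎

### 3.2 Charge sector

Next we show that in a low-energy state each individual $\chi_j$ may be replaced by $\bar\chi$. An average over $j$ would not suffice, because Lemma 1 singles out one place on the ring. We set $t=1$ from now on.

**Lemma 2.** *Consider a sequence of systems with $J\to0$, $N\to\infty$ and $N/L\to n\in(0,1]$. Let $\psi$ be normalized Bloch functions such that*

$$
\|((H-E_0)\psi)(x)\|\le o(1)\,\|\psi(x)\|\quad\text{uniformly in }x. \tag{8}
$$

*Then $\langle\chi_jB\rangle-\bar\chi(n)\langle B\rangle\to0$ for every $j$ and every bounded sequence $B$ of spin operators.*

*Proof.* The case $N=L$ is trivial, so let $N<L$. We may assume $0\le B\le1$ and pass to subsequences freely. The hypothesis is invariant under relabelling. Norms of wave functions in this proof are $\ell^2$ norms.

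Let $\nu(y)=\max\{j:x_j\le y\}$ and $\nu=\nu(0)$. Let $1_k$ be the indicator of $\nu=k$. Put

$$
w(k)=\|1_k\psi\|^2=\langle x_{k+1}-x_k\rangle,\qquad w_*=\max_kw(k).
$$

*Fermion operators.* Let $c_y$ delete the particle at $y$, together with its periodic images, with the sign $(-1)^{\nu(y)}$. The remaining particles are labelled so that $\nu(z)$ is unchanged for $y-L\le z<y$. On any fixed window of sites, and for large $L$, these are Jordan–Wigner fermions. They obey the canonical anticommutation relations and

$$
[T,c(f)]=-c(Df),\qquad c(f)=\sum_y\overline{f(y)}c_y,\qquad (Df)(y)=-f(y-1)-f(y+1).
$$

The operator $c_y$ lowers $\nu$ by one if $y\le0$, and commutes with $\nu$ if $y>0$. We write $\hat n_y=c_y^\dagger c_y$ and $\hat n(f)=c^\dagger(f)c(f)$.

These operators do not act on the spins. To define $H$ after a removal, we treat spin $0$ as inert and attach the other spins, in order, to the remaining particles. After an addition, we insert one spin in a fixed state at label $0$.

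If $|\nu|\le2m$, all but $O(m+|y|)$ particles per period keep their spins and their neighbours under $c_y$ or $c_y^\dagger$. So for finitely supported $f$, and $\phi$ supported on $|\nu|\le2m$,

$$
\begin{aligned}
Hc(f)\phi&=c(f)H\phi-c(Df)\phi+O(J)\|\phi\|,\\
Hc^\dagger(f)\phi&=c^\dagger(f)H\phi+c^\dagger(Df)\phi+O(J)\|\phi\|.
\end{aligned} \tag{9}
$$

The constants depend only on $m$ and $f$.

*Step 1: empty and filled modes.* Let $u(k)$ equal $1$ for $|k|\le m$, fall linearly to $0$ at $|k|=2m$, and vanish beyond. Put $U_m=\sum_ku(k)^2\ge2m$ and $\phi=u(\nu)\psi/\sqrt{w_*}$. Then $\|\phi\|^2\le U_m$.

Only a hop across the bond $(0,1)$ changes $\nu$. Together with (8), this gives

$$
\limsup\|(H-E_0)\phi\|^2\le(4m+1)/m^2\le5/m .
$$

Along a subsequence, $\|c(f)\phi\|^2\to\langle f,\Gamma_mf\rangle$ and $\|c^\dagger(f)\phi\|^2\to\langle f,\Gamma'_mf\rangle$, where $0\le\Gamma_m,\Gamma'_m\le U_m$ are operators on $\ell^2(\mathbb Z)$. Let $\mu_-,\mu_+\in[-\infty,\infty]$ be the limits of $E_0(N)-E_0(N-1)$ and $E_0(N+1)-E_0(N)$.

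The energy of $c(f)\phi$ is at least $E_0(N-1)$. By (9), for real $\mu'\ge\mu_-$,

$$
{\rm Re}\,\langle(D-\mu')f,\Gamma_mf\rangle\le(5/m)^{1/2}\langle f,\Gamma_mf\rangle^{1/2}\|f\|.
$$

This extends by continuity to all $f\in\ell^2(\mathbb Z)$.

Fix $\eta>0$. Let $C$ and $V$ be the compressions of $\Gamma_m$ and $D-\mu'$ to the spectral subspace $D\ge\mu'+\eta$. Then $V\ge\eta$ and $VC+CV\le2(5\|C\|/m)^{1/2}$. The identity

$$
C=\int_0^\infty e^{-sV}(VC+CV)e^{-sV}ds
$$

gives $\|C\|\le5/(m\eta^2)$. The same argument applies to $c^\dagger(f)\phi$. Thus, as quadratic forms,

$$
\Gamma_m\le\frac5{m\eta^2}\ \text{ on }\{D\ge\mu_-+\eta\},\qquad 
\Gamma'_m\le\frac5{m\eta^2}\ \text{ on }\{D\le\mu_+-\eta\}. \tag{10}
$$

*Step 2: the Fermi level.* Put $\mu=-2\cos\pi n$. Apply Step 1 to an exact ground state that is an eigenfunction of $\tau$. For this state $w(k)=L/N$. So, with $e_1$ the unit vector at site $1$,

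$$
\langle e_1,\Gamma_me_1\rangle=nU_m,\qquad\langle e_1,\Gamma'_me_1\rangle=(1-n)U_m .
$$

Use (10) and $\Gamma_m,\Gamma_m'\le U_m$, and let $m\to\infty$ and then $\eta\to0$. This gives

$$
n\le\|1(D\le\mu_-)e_1\|^2,\qquad1-n\le\|1(D\ge\mu_+)e_1\|^2 .
$$

Hence $\mu_-\ge\mu$, and $\mu_+\le\mu$ if $n<1$.

Apply the first conclusion to the systems with $N+1$ particles and the second to those with $N-1$ particles. For the original sequence this yields $\mu_+\ge\mu$, and $\mu_-\le\mu$ if $n<1$. So (10) holds for the given $\psi$ with both $\mu_\pm$ replaced by $\mu$. For $n=1$ its first half is vacuous.

Let $P=1(D<\mu)$ be the Fermi projection, with kernel $\sin\pi n(y-y')/\pi(y-y')$. A limit of the quadratic form $\|1_0c(f)\psi\|^2/w_*=\|1_0c(f)\phi\|^2$ is at most $2\|f\|^2$. It is also at most $\langle f,\Gamma_mf\rangle$ for every $m$, so it vanishes on the range of $1-P$. The same reasoning applies to $c^\dagger$ and, by relabelling, to every $k$. Therefore

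$$
\limsup\frac{\|1_kc(f)\psi\|^2}{w_*}\le2\|Pf\|^2,\qquad
\limsup\frac{\|1_kc^\dagger(f)\psi\|^2}{w_*}\le2\|(1-P)f\|^2. \tag{11}
$$

*Step 3: $w_*$ is bounded.* Suppose that $w_*\to\infty$, and relabel so that $w(0)=w_*$. For $y\ge1$ we have $\|c_y1_0\psi\|^2\le y$, because the particle at $y$ has one of the labels $1,\dots,y$.

Thus $\|1_0c^\dagger(f)\psi\|^2=w_*\|f\|^2-O(1)$ for $f$ finitely supported in $y\ge1$. By (11), $\|f\|^2\le2\|(1-P)f\|^2$ for all such $f$. This is impossible, because $P\neq0$ commutes with translations.

If $n=1$, then (11) with $f=e_1$ now gives $w(k)-1\to0$. So $\langle1-\chi_k\rangle\to0$, and the lemma follows. Assume $n<1$ from here on.

*Step 4: $F(k)=\lim\langle\chi_kB\rangle$ does not depend on $k$.* For $2\le\ell\le y\le\ell'$, put

$$
g(y)=(Zy)^{-1/2}e^{i\pi ny},\qquad f(-y)=i\,\overline{g(y)},\qquad Z=\sum_{y=\ell}^{\ell'}\frac1y,
$$

and let both unit vectors vanish elsewhere. Then, as $\ell'\to\infty$,

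$$
\langle f,Pg\rangle=\frac1{2\pi Z}\sum_{y,y'=\ell}^{\ell'}\frac{1-e^{2\pi in(y+y')}}{(y+y')\sqrt{yy'}}\longrightarrow\frac12 .
$$

Indeed, the non-oscillating sum is $\pi Z(1+o(1))$, and the oscillating sum is bounded by summation by parts.

With $a=(f+g)/\sqrt2$ and $b=(f-g)/\sqrt2$, we get $\|Pa\|^2-\|Pb\|^2\to1$. Given $q$ and $\eta$, we can therefore choose $q$ such pairs $(f_i,g_i)$, with disjoint supports, such that $\|(1-P)a_i\|\le\eta$ and $\|Pb_i\|\le\eta$.

Consider the projection $\Pi=\prod_i\hat n(a_i)(1-\hat n(b_i))$. Each factor changes $\nu$ by at most one. By (11) and Step 3,

$$
\limsup\|1_k(1-\Pi)\psi\|\le C_q\eta .
$$

The operator $\nu'=\nu-\sum_i\hat n(f_i)$ commutes with all $c(f_i)$ and $c(g_i)$. On the range of $\Pi$, each pair of modes holds one fermion in the state $a_i$. So $\sum_i\hat n(f_i)$ is binomially distributed there. Since $\langle\chi_kB\rangle=\langle\psi,1_k\hat n_0\hat n_1B\psi\rangle$, we obtain

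$$
\langle\chi_kB\rangle=\sum_{l=0}^q2^{-q}\binom ql v(k-l)+O(C_q\eta)+o(1),
$$

where

$$
v(k)=\langle\psi,1[\nu'=k]\,\hat n_0\hat n_1B\,\Pi\psi\rangle,\qquad0\le v(k)\le(q+1)w_* .
$$

The third difference of the binomial weights has $\ell^1$ norm $O(q^{-3/2})$. Letting $\eta\to0$ and then $q\to\infty$ shows that the third difference of $F$ vanishes. Since $F$ is bounded on $\mathbb Z$, it is constant.

*Step 5: the value of $F$.* For local number-conserving fermion operators $A$, define

$$
\varsigma(A)=\lim_{m\to\infty}U_m^{-1}\lim\,\langle u(\nu)\psi,AB\,u(\nu)\psi\rangle
$$

along subsequences. This functional is positive, and it is bounded by Step 3.

By (10), it vanishes on $\hat n(f)$ for $f$ in the range of $1-P$, and on $c(f)c^\dagger(f)$ for $f$ in the range of $P$. These conditions characterize the Fermi sea, so $\varsigma$ is a multiple of that state. Wick's theorem gives $\varsigma(\hat n_0\hat n_1)=\bar\chi(n)\,\varsigma(\hat n_0)$.

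Finally, $\varsigma(\hat n_0\hat n_1)=F$ by Step 4. Also $\varsigma(\hat n_0)=\lim\langle B\rangle$, because $1_k\hat n_0$ is the indicator of $x_k=0$. ∎

### 3.3 Spin sector

We need one property of the undoped chain. Gap stability for pure spin chains is the subject of [15], and we claim no novelty for this ingredient.

A *local operation* is a map $\Phi(B)=\sum_iA_i^\dagger BA_i$ with finitely many local $A_i$ and $\sum_iA_i^\dagger A_i=1$. Its energy change $\Phi(H_\infty)-H_\infty=\sum_iA_i^\dagger[H_\infty,A_i]$ is a local operator.

**Lemma 3.** *Let $\rho$ be a state of the infinite spin chain such that $\rho(\Phi(H_\infty)-H_\infty)\ge-\lambda$ for every local operation $\Phi$. For every finite interval $I$ and every $\eta>0$, there is a local operation $\Phi$ such that $\omega\circ\Phi=\rho$ on $I$ and*

$$
\sum_i\langle A_i\Omega,H_\omega A_i\Omega\rangle\le\lambda+\eta .
$$

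*Proof.* (i) *Far away, $\rho$ comes close to $\omega$.* Resetting the interval $[1,\ell]$ to the state $\omega$ is a local operation. So $\rho(\sum_{j=1}^\ell h_j)\le\ell\,\omega(h_0)+O(1)$.

Translation-invariant ground states are exactly the translation-invariant states of minimal energy density [16]. By uniqueness, the average of the first $\ell$ translates of $\rho$ converges to $\omega$. A pure state is the barycentre of no probability measure other than the point mass. Hence there are positions $b\to+\infty$ from which $\rho$ is seen to converge locally to $\omega$. Likewise there are such positions $a\to-\infty$.

(ii) *Two copies of $\omega$ can be reconnected cheaply.* Let $\Omega_2$ and $H_2$ be the GNS vector and Hamiltonian of $\omega\otimes\omega$. Let $\mathsf s$ exchange the two copies on the sites $j\ge1$.

By Matsui's theorem [17], a pure ground state of a finite-range chain that satisfies (2) has the split property. That is, its representation is a tensor product of representations of the two half-chains. So $\mathsf s$ is implemented by a self-adjoint unitary $W$.

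The map $\mathsf s$ changes the interaction only by a term $V_0$ on the bond $(0,1)$. By irreducibility, $WH_2W=H_2+V_0+c$ for a constant $c$. Conjugating again and using $\mathsf s(V_0)=-V_0$ gives $c=0$. In particular, $\Xi=W\Omega_2$ lies in the domain of $H_2$.

We claim that some local unitary $v$ satisfies $\langle v\Xi,H_2v\Xi\rangle<\eta$. Choose $E$ so that the part of $\Xi$ above energy $E$ carries energy less than $\eta$. Choose a finite-rank self-adjoint $X$, supported in $\{H_2\le E\}$, such that $e^{iX}$ rotates the rest of $\Xi$ to a multiple of $\Omega_2$. Then $e^{iX}\Xi$ has energy less than $\eta$.

By Kaplansky's density theorem, $X$ is the strong limit of a bounded sequence of local self-adjoint operators $X_l$. Take a real Schwartz function $\varphi$ whose Fourier transform is $1$ on $[-E,E]$, and put

$$
X_l'=\int\varphi(s)e^{isH_2}X_le^{-isH_2}ds .
$$

Then $X'_l\to X$ and $[H_2,X'_l]\to[H_2,X]$, strongly and boundedly. Local operators form a core for the generator of the dynamics [16], so we may replace the $X_l'$ by local self-adjoint operators with the same two properties. Duhamel's formula for $[H_2,e^{iX_l'}]$ shows that $e^{iX'_l}\Xi\to e^{iX}\Xi$ in the graph norm of $H_2$. This proves the claim.

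The energy change caused by $\mathsf s$ followed by $v$ is the local operator $V_0+\mathsf s(v^\dagger[H_2,v])$. Its expectation in $\omega\otimes\omega$ is $\langle v\Xi,H_2v\Xi\rangle<\eta$. The mirror construction works for the left half-line.

(iii) *Transfer.* Start from $\rho\otimes\omega$. Exchange the two copies between $a$ and $b$, and apply $v$ at $a$ and its mirror image at $b$. By (i) and (ii), the total energy rises by less than $3\eta$ when $a$ and $b$ are far enough away.

Each copy separately undergoes a local operation. The first copy loses energy at most $\lambda$, so the second gains at most $\lambda+3\eta$. The second copy now agrees with $\rho$ on $I$. Since $\eta$ is arbitrary, the lemma follows. ∎

Two consequences follow, from (2) and from Lemma 1(b) respectively:

$$
\lambda=0\ \Rightarrow\ \rho=\omega,\qquad\qquad\rho(Q_s)=1\ \Rightarrow\ \lambda\ge\Delta_{\rm H}. \tag{12}
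$$

For the second, take $I$ to contain the support of $Q_s$. Then every $A_i\Omega$ lies in the range of $Q_s$.

**Proof of Theorem 1.** It suffices to consider sequences with $J\to0$, $JL\to\infty$ and $N/L\to n\ge n_0$. By (5), we must show that $(E_1-E_0)/J\to\bar\chi\Delta_{\rm H}$.

Suppose that $\psi$ satisfies (8) and $(\langle H\rangle-E_0)/J\to\bar\chi\lambda$. Let $\rho$ be a local limit of its spin state around label $0$. A local operation on the spins leaves $T$ unchanged and cannot bring the energy below $E_0$. Hence

$$
J\sum_j\langle\chi_j(\Phi(h_j)-h_j)\rangle\ge-(\langle H\rangle-E_0).
$$

By Lemma 2, $\rho$ satisfies the hypothesis of Lemma 3 with this $\lambda$.

*Upper bound.* Let $\psi$ be a ground state with $S^z_{\rm tot}=0$. Then $\lambda=0$, so $\rho=\omega$ by (12). For local $A$ with $[S^z_{\rm tot},A]=A$, the trial state $A\psi$ and Lemma 2 give

$$
\frac{E_1-E_0}J\le\frac{\sum_j\langle\chi_jA^\dagger[h_j,A]\rangle}{\langle A^\dagger A\rangle}\longrightarrow\bar\chi\,\frac{\omega(A^\dagger[H_\infty,A])}{\omega(A^\dagger A)} .
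$$

Taking the infimum over $A$ gives $\limsup(E_1-E_0)/J\le\bar\chi\Delta_{\rm H}$.

*Lower bound.* Fix $R\ge80$ and choose $s$ as in Lemma 1(a). After relabelling, $Q_s$ is one of finitely many projections. So we may assume that it is a fixed projection $Q$.

Let $\psi$ minimize the energy in the range of $Q$. Then

$$
(H-\Lambda_s)\psi=(1-Q)[H,Q]\psi,\qquad[H,Q]=J\sum_j\chi_j[h_j,Q].
$$

The sum has at most $R+1$ nonzero terms, and they do not move particles. Also $\Lambda_s-E_0=O(J)$, by Lemma 1(a) and the upper bound. So (8) holds.

Since $\rho(Q)=1$, (12) gives $\liminf(\Lambda_s-E_0)/J\ge\bar\chi\Delta_{\rm H}$. By Lemma 1(a),

$$
\liminf\frac{E_1-E_0}J\ge\bar\chi\Delta_{\rm H}-\frac{512\pi^2}R .
$$

Letting $R\to\infty$ completes the proof. ∎

**Proof of Theorem 2.** Take a sequence as above, with $r\to\infty$ and $r\le N/2$. Let $\psi$ be a ground state of (1) with definite momentum.

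By (5) and the preceding proof, $E_1-E_0^{\rm phys}\ge\bar\chi\Delta_{\rm H}J/2$ eventually, so $\psi$ is a singlet. Moreover $\psi$ satisfies (8) with $\lambda=0$. Its spin state therefore tends to $\omega$ around label $0$ and, by $\tau$-invariance, around label $r$. Since $\omega$ is pure, the joint state of the two regions tends to $\omega\otimes\omega$.

Fix $R$ and put $X=X^-+\pi\sum_{0\le j<r}S^z_j+X^+$. The state $X\psi$ has total spin $1$. By (6),

$$
(E_1-E_0^{\rm phys})\langle X^2\rangle\le2\pi^2J/R .
$$

So $\langle|e^{iX}-1|^2\rangle\le C/R$, where $C$ depends only on $n_0$.

Let $A^-$ and $A^+$ be local functions of the $S^z_j$, bounded by $1$, at the two ends of the string. All the operators involved commute, and $\Sigma_r=e^{iX}e^{-iX^-}e^{-iX^+}$. Therefore

$$
\limsup\big|\langle A^-\Sigma_rA^+\rangle-\omega(A^-e^{-iX^-})\,\omega(A^+e^{-iX^+})\big|\le(C/R)^{1/2}. \tag{13}
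$$

By (2), the same estimate holds with $\omega$ in place of $\langle\cdot\rangle$.

Take $A^-=S^z_0$ and $A^+=S^z_r$, and let $R\to\infty$. The estimate for $\omega$ shows that $O_{\rm H}$ exists. Then (13) shows that $\langle S_0^z\Sigma_rS^z_r\rangle\to O_{\rm H}$.

Holes contribute neither to the sum nor to the strings in $O$, and $S^z_{\rm tot}=0$. Hence

$$
\langle O^2\rangle=\frac N{L^2}\sum_{r=0}^{N-1}\langle S^z_0\Sigma_rS^z_r\rangle ,
$$

and the summand is symmetric under $r\to N-r$. This proves (a).

For (b), take $A^\pm=\sin X^\pm$. We have $\sin X^\pm\,e^{-iX^\pm}=(1-e^{-2iX^\pm})/2i$. By (3) and the symmetries of $\omega$, its expectation tends to $-i$ as $R\to\infty$. The product in (13) therefore tends to $-1$. Choose $R$ first and $\delta$ afterwards. ∎

## 4. Summary

At every filling, the $S=1$ $t$-$J$ chain at weak exchange has a spin gap and hidden order in the thermodynamic limit. For $n<1$ these coexist with gapless charge excitations. This proves, in that region, the picture drawn from small rings in [3], and it gives the leading coefficients:

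$$
\Delta_{\rm s}=\Big(n-\frac{\sin^2\pi n}{\pi^2n}\Big)\Delta_{\rm H}J+o(J),\qquad\langle O^2\rangle=n^2O_{\rm H}+o(1).
$$

With the numerical value of $\Delta_{\rm H}$, the gap at $n=1/2$ is about $0.122J$.

The main tool is Lemma 1. It determines the spin gap, up to $O(J/R)$, by a constraint on $R$ spins, however small the charge level spacing is.

The threshold on $J/t$ comes from a compactness argument. It is not explicit, and we have not shown that it is uniform as $n\to0$. The dimer region and the phase-separation boundary reported in [3] lie outside these theorems.
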